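\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{noitemsep}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Lag}{\mathsf{Lag}}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\Quant}{\mathsf{Quant}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rank}
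\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Herm}{Herm}

\begin{document}

\title{\bfseries Reversible Process Theories\\ Are Quantum or Symplectic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the finite-dimensional \dag-compact theories of pure probabilistic processes which are locally tomographic, and in which any two pure states of the same system are related by a reversible process. Every such theory is a tensor product of theories of three kinds: affine Lagrangian relations over a finite field, stabiliser quantum mechanics over a finite field of characteristic two, and complex quantum theory. We assume neither convexity nor continuous dynamics. In the finite case, \emph{the phase space, the field and the symplectic form are all derived from the axioms}, as is the epistemic restriction of Spekkens' toy model. In particular, graphical symplectic algebra is a complete calculus, modulo scalars, for every finite theory of odd dimension which satisfies the axioms.
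\end{abstract}

\section{Introduction}

A process theory can be pinned down in two ways. A \emph{presentation} lists generators and equations, and tells us how to calculate. A \emph{reconstruction} lists properties, and tells us why we meet this theory rather than another one. Affine Lagrangian relations have a presentation. In this article we reconstruct them over finite fields, and we find all other solutions of the same axioms.

\paragraph{Graphical symplectic algebra} \ \newline
Booth, Carette and Comfort gave a complete graphical language $\mathsf{GSA}_{\mathbb K}$ for affine Lagrangian relations over any field $\mathbb K$ \cite{BCC}. Over $\F_p$, with $p$ an odd prime, these relations are the stabiliser circuits modulo scalars \cite{Gross,CK}. Over every field they share much of the structure of quantum theory: wires can be bent, mixed states can be purified, and purifications are essentially unique \cite[section~5]{BCC}. One would like to know whether symplectic geometry is one of many ways to obtain this behaviour, or the only one.

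\paragraph{Toy theories} \ \newline
The same question arises for Spekkens' toy model \cite{Spek07} and its extension to other fields \cite{Spek16}. There, one postulates a symplectic phase space, together with a restriction on what can be known about it. Coecke, Edwards and Spekkens compared the toy model with qubit stabiliser theory, and traced their difference to a phase group of order four \cite{CES}; Ranchin carried the comparison over to qudits \cite{Ranchin}. These frameworks start from a given family of mutually unbiased observables.

\paragraph{Reconstructions of quantum theory} \ \newline
Local tomography and reversibility have been standard axioms since the work of Hardy \cite{Hardy,MM}. Other reconstructions use purification \cite{CDP}, homogeneity \cite{BUW} or \dag-compact structure \cite{SSC,Tull}. Recently, Nakahira showed that in the convex framework local tomography and purification already force quantum theory \cite{Nakahira}, and Dmello et al.\ characterised it by correlations which are stable under teleportation \cite{DXRG}. The hypotheses of all these results exclude the finite theories above. Outside of them there is room for exotic behaviour: teleportation by itself is compatible with stronger-than-quantum correlations \cite{DG}. It has been conjectured that local tomography and reversibility, \emph{without continuity}, allow only theories which embed into quantum theory; see \cite{KM} for a discussion.

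\paragraph{Our contribution} \ \newline
We determine all \dag-compact theories of pure processes which satisfy these two axioms. By theorem~\ref{thm:main}, they are exactly the tensor products of the following:
\begin{center}
\begin{tabular}{||l|l|l||}
\hline
\emph{Theory} & \emph{Pure processes} & \emph{Parameters}\\ \hline
$\Lag_{q,k}$ & affine Lagrangian relations over $\F_q$ & $q$ a prime power, $k\geq1$\\
$\Stab_{q,k}$ & $\F_q$-linear stabiliser maps & $q$ a power of $2$, $k\geq1$\\
$\Quant_h$ & pure quantum maps on $\C^h$ & $h\geq2$\\ \hline
\end{tabular}
\end{center}
Nothing in the axioms mentions a field, a phase space, a spider or a measurement. Thus the resemblance between Lagrangian relations and quantum mechanics has an explanation: up to one twist in characteristic two, they are the discrete and the continuous solutions of the same axioms. It also follows that the embedding conjecture holds for theories of this type.

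\paragraph{Structure of paper} \ \newline
In section~\ref{sec:theories} we state the axioms and describe the three families.

In section~\ref{sec:finite} we prove the central result, the classification of finite theories. We construct a modular lattice of coarse-grainings in subsection~\ref{ssec:lattice}, derive the epistemic restriction in subsection~\ref{ssec:balance}, and recover the phase space in subsection~\ref{ssec:phase}.

In section~\ref{sec:general} we drop finiteness, by splitting off the quantum factors.

In section~\ref{sec:applications} we give applications, and show that the dagger can itself be derived.

The proofs are collected in appendix~\ref{app:proofs}.

\section{Process theories}
\label{sec:theories}

\subsection{The axioms}

We work with probabilities rather than amplitudes, so that the vector space of a qubit is the real span of its density matrices.

\begin{definition}
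\label{def:theory}
Let $W\neq0$ be a finite-dimensional real inner product space, and put $W_n=W^{\otimes n}$. A \emph{theory} $\T$ on $W$ is a family of topologically closed sets $\T(m,n)$ of linear maps $W_m\to W_n$, called \emph{pure processes}, such that:
\begin{itemize}
\item $\T$ contains the identities and the permutations of wires, and is closed under composition, tensor product and the adjoint $\dag$.
\item The scalars are $\T(0,0)=\R_{\geq0}$.
\item $\T(0,2)$ contains a \emph{cup} $c=\sum_i w_i\otimes Jw_i$, where $(w_i)$ is an orthonormal basis of $W$ and $J$ is an orthogonal involution.
\end{itemize}
\end{definition}

In other words, $\T$ is a \dag-compact prop of real matrices with non-negative scalars. Let $M_n\subset\T(0,n)$ be the set of pure states of norm one, and let $G_n\subset\T(n,n)$ be the compact group of orthogonal pure processes.

\begin{definition}
A theory is:
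\begin{itemize}
\item \emph{locally tomographic} when $M_1$ spans $W$;
\item \emph{reversible} when $G_n$ acts transitively on $M_n$, for every $n$;
\item \emph{finite} when every $M_n$ is finite.
\end{itemize}
\end{definition}

The first condition says that a process is determined by its values on product states and product effects. This is the usual linear form of local tomography; see for example \cite[appendix~C]{SGES}. Topological closedness is only a convenience, since both axioms pass to the closure.

An \emph{isomorphism} of theories is an orthogonal map $W\to W'$ whose tensor powers carry $\T$ onto $\T'$. Every process is built from states, effects and wires, so it suffices that pure states are carried onto pure states. The \emph{tensor product} $\T\otimes\T'$ is the theory on $W\otimes W'$ whose pure processes are the products $f\otimes f'$ with $f\in\T(m,n)$ and $f'\in\T'(m,n)$. Its two factors never interact.

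\subsection{Symplectic and quantum theories}

Put $V=\F_q^{2k}$, with the bilinear form $a(x,y)=\sum_{i=1}^k x_iy_{k+i}$ and the symplectic form $\omega(x,y)=a(x,y)-a(y,x)$. Both extend to $V^n$ by summing over the wires. Write $\Tr$ for the trace from $\F_q$ to its prime field.

\begin{definition}\
\begin{itemize}
\item $\Lag_{q,k}$ is the theory on $\R^V$ whose pure processes are the non-negative multiples of the $0/1$-matrices of affine Lagrangian relations $V^m\to V^n$. Its dagger is the relational converse.
\item $\Quant_h$ is the theory on the Hermitian matrices $\Herm(\C^h)$, with the trace inner product, whose pure processes are the maps $\rho\mapsto K\rho K^*$.
\item For even $q$, let $(\sigma_x)_{x\in V^n}$ be the Pauli operators on $(\C^{q^k})^{\otimes n}$, with phases chosen so that $\sigma_x\sigma_y=(-1)^{\Tr a(x,y)}\sigma_{x+y}$. Then $\Stab_{q,k}$ is the subtheory of $\Quant_{q^k}$ whose unit pure states are the joint eigenprojections of the sets $\{\sigma_x\mid x\in L\}$, for $L$ an $\F_q$-linear Lagrangian subspace.
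\end{itemize}
\end{definition}

Thus $\Lag_{2,1}$ is Spekkens' toy model and $\Stab_{2,1}$ is qubit stabiliser theory. The parameter $k$ only bundles $k$ wires into one.

\begin{proposition}
\label{prop:examples}
These theories, and their tensor products, are locally tomographic and reversible. For $\Lag_{q,k}$ and $\Stab_{q,k}$, the space $W\otimes\C$ has an orthonormal basis $(e_x)_{x\in V}$ such that, with $e_x=e_{x_1}\otimes\dots\otimes e_{x_n}$, the set $M_n$ consists of the vectors
\begin{equation}
\label{eq:states}
|L|^{-1/2}\sum_{x\in L}\theta(x)\,e_x
\qquad\text{with}\qquad
\theta(x)\theta(y)=\xi(a(x,y))\,\theta(x+y).
\end{equation}
Here $L\subseteq V^n$ is Lagrangian and $\theta:L\to U(1)$. The character $\xi$ is trivial for $\Lag_{q,k}$, and is $(-1)^{\Tr}$ for $\Stab_{q,k}$.
\end{proposition}

\subsection{Bending wires and discarding}

From here until the end of section~\ref{sec:general}, $\T$ is a locally tomographic, reversible theory.

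Write $\bar x=J^{\otimes n}x$ for vectors, and $\bar f=J^{\otimes n}fJ^{\otimes m}$ for maps. If $f$ is pure, then so are $\bar f$ and the partial traces of $f$. We bend wires by identifying $x\otimes\bar y$ with the map $xy^\dag$. This matches pure states with pure processes and the cup with the identity, and $f\otimes\bar g$ then acts by $h\mapsto fhg^\dag$. Accordingly, norms and inner products of maps are always the Hilbert--Schmidt ones. When a process $P$ on $2n$ wires is applied to a map $f:W_n\to W_n$ regarded as a state, we write $P[f]$.

Discarding comes for free:

\begin{lemma}
\label{lem:discard}
There is a unique $u\in W$ such that $\ip{u^{\otimes n}}{\psi}=\|\psi\|$ for all pure states $\psi$. Moreover $\bar u=u$, and $u^{\otimes n}$ is a positive multiple of the average of $M_n$.
\end{lemma}

When the number $n$ of wires is understood, we write $u$ for $u^{\otimes n}$ and put $d=\|u\|^2$. Bending wires, every pure process satisfies
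\begin{equation}
\label{eq:norm}
\ip{u}{fu}=\|f\|.
\end{equation}
Taking $f=1$ gives $\dim W_n=d^2$. In quantum theory $u$ is the identity matrix and $d$ is the dimension of the Hilbert space.

\section{Finite theories}
\label{sec:finite}

Throughout this section $\T$ is also finite. All projections are orthogonal, and they are ordered by inclusion of their ranges.

\subsection{Faces and coarse-grainings}
\label{ssec:lattice}

\begin{definition}
A \emph{mixed process} is one built from pure processes, $u$ and $u^\dag$ by composition and tensor product. A \emph{face} is a nonzero pure projection. A \emph{coarse-graining} is a mixed projection which fixes $u$.
\end{definition}

For a face $P$ put $d_P=\ip{u}{Pu}$ and $\rho_P=Pu/d_P$. Then $\|\rho_P\|^2=1/d_P$, and $\rk P=d_P^2$ by equation~\eqref{eq:norm}. We say that a state is \emph{in} $P$ when $P$ fixes it. The pure states in $P$ span its range, because $P$ maps pure states to pure states. In stabiliser theory, faces project onto codes, whereas coarse-grainings keep a subgroup of the Pauli observables and erase the others.

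\begin{lemma}\
\label{lem:flat}
\begin{enumerate}[label=(\alph*)]
\item For faces $P,Q$ we have $\ip{Pu}{Qu}\leq d_P$, with equality exactly when $P\leq Q$. In particular, $\rho_P$ determines $P$.
\item If $f\neq0$ is pure, then the projection $Q$ onto its range is a face, and $fu$ is a positive multiple of $\rho_Q$. Every nonzero mixed state has this form.
\item Every mixed process is a multiple of a partial isometry.
\item Two mixed projections with a common nonzero fixed vector commute.
\end{enumerate}
\end{lemma}

By (d), the coarse-grainings on $n$ wires form a finite lattice $\E_n$ whose meet is composition. Its least element is $\Delta=uu^\dag/d$. We write $|E|$ for the rank of $E\in\E_n$. Likewise, the faces containing a unit pure state $\psi$ form a lattice $\Fc_\psi$ whose meet is composition. These lattices are linked by the normalised cup $\Psi=1/d\in M_{2n}$:

\begin{proposition}
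\label{prop:lattice}
There is an order-reversing isomorphism $E\mapsto P_E$ from $\E_n$ to $\Fc_\Psi$, determined by $E=d\,\rho_{P_E}$. It satisfies $d_{P_E}=d^2/|E|$ and, for pure $f$,
\begin{equation}
\label{eq:pairing}
\ip{E}{f}=\frac{|E|}{d}\,\big\|P_E[f]\big\|.
\end{equation}
Moreover $|E\wedge F|\,|E\vee F|=|E|\,|F|$, so that $\E_n$ is a modular lattice.
\end{proposition}

\subsection{The epistemic restriction}
\label{ssec:balance}

For $\psi\in M_n$ and $E\in\E_n$, we measure how much of $\psi$ survives $E$ by
\begin{equation}
\label{eq:kappa}
\kappa_\psi(E):=d\,\|E\psi\|^2=|E|\,\big\|P_E[\psi\psi^\dag]\big\|\leq|E|.
\end{equation}
Say that $E$ is \emph{known} in $\psi$ when $\kappa_\psi(E)=|E|$. For example, dephasing in a basis is known in the states of that basis. Rotating the four-legged diagram $P_E$ produces what will become the symplectic complement:

\begin{proposition}
\label{prop:perp}
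There is an order-reversing involution $E\mapsto E^\perp$ on $\E_n$, compatible with tensor products and with conjugation by $G_n$, such that
\begin{equation}
\label{eq:perp}
|E|\,|E^\perp|=d^2
\qquad\text{and}\qquad
\kappa_\psi(E^\perp)=\frac{d}{|E|}\,\kappa_\psi(E).
\end{equation}
In particular, $E$ is known in $\psi$ if and only if $E^\perp\psi=\psi$.
\end{proposition}

By reversibility, the cup is equivalent to a product state. Comparing their lattices of faces shows that knowledge comes in indivisible steps:

\begin{lemma}
\label{lem:steps}
If $F$ covers $E$ in $\E_n$, then $\kappa_\psi(F)/\kappa_\psi(E)$ is either $1$ or $|F|/|E|$.
\end{lemma}

Together with local tomography, this yields the knowledge balance principle, which is a postulate in \cite{Spek07}:

\begin{proposition}[Knowledge balance]\
\label{prop:balance}
\begin{enumerate}[label=(\alph*)]
\item For $\psi\in M_n$, let the \emph{support} $L_\psi$ be the least coarse-graining which fixes $\psi$. Then $L_\psi=L_\psi^\perp$ and $|L_\psi|=d$. Moreover $\kappa_\psi(E)=|E\wedge L_\psi|$, so that $E$ is known in $\psi$ exactly when $E\leq L_\psi$.
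\item If $L=L^\perp$, then the unit pure states fixed by $L$ have support $L$, and they form an orthonormal basis of its range.
\end{enumerate}
\end{proposition}

\subsection{The phase space}
\label{ssec:phase}

Applied to the cup, proposition~\ref{prop:balance} gives a Bell basis. Its elements turn out to form an abelian group of reversible processes, which we diagonalise.

\begin{proposition}
\label{prop:group}
There are a finite abelian group $\Lambda$ and an orthonormal basis $(e_x)_{x\in\Lambda}$ of $W\otimes\C$, with $e_0=u/\|u\|$, such that:
\begin{enumerate}[label=(\alph*)]
\item Each $E\in\E_n$ projects onto the span of $\{e_x\mid x\in S\}$ for a subgroup $S\subseteq\Lambda^n$. Meets and joins in $\E_n$ are intersections and sums of subgroups.
\item The unit pure states with support $L$ have the form $d^{-1/2}\sum_{x\in L}\theta(x)e_x$, with $\theta:L\to U(1)$ and $\theta(0)=1$. The functions $\theta$ which occur form one coset of the character group of $L$.
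\end{enumerate}
\end{proposition}

In (b), and from now on, we identify a coarse-graining with its subgroup. Its rank is then its order. Next we find the scalars and the form.

\begin{proposition}
\label{prop:field}
There is a product of finite fields $R=\prod_i\F_{q_i}$ such that $\Lambda=\bigoplus_i\F_{q_i}^{2k_i}$, the lattice $\E_n$ consists of all $R$-submodules of $\Lambda^n$, and $\perp$ is the complement for the $R$-valued form $\omega$ whose components are the standard symplectic forms.
\end{proposition}

So the supports of pure states are exactly the Lagrangian submodules. Only the phases remain to be found.

\begin{proposition}
\label{prop:phases}
After multiplying the vectors $e_x$, $x\in\Lambda$, by suitable phases, the sets $M_n$ are given by equation~\eqref{eq:states}, where $\xi$ is a character of $(R,+)$ which is trivial on the factors of odd order.
\end{proposition}

Write $\xi=\prod_i\xi_i$. A nontrivial $\xi_i$ has the form $t\mapsto(-1)^{\Tr(\lambda t)}$ with $\lambda\neq0$, and rescaling the first $k_i$ coordinates makes $\lambda=1$. A Lagrangian submodule is a direct sum of Lagrangian subspaces, one for each field, and the solutions $\theta$ factor accordingly. By proposition~\ref{prop:examples}, there is therefore a unitary from $W\otimes\C$ to the complexified space of a product of our examples which matches the pure states on any number of wires. Pure states span both real spaces, so this unitary restricts to an isomorphism of theories. We have proved:

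\begin{theorem}
\label{thm:finite}
Every finite, locally tomographic, reversible theory is isomorphic to a tensor product of theories $\Lag_{q,k}$ and $\Stab_{q,k}$.
\end{theorem}

\paragraph{A note on the origin of the methods} \ \newline
Lemma~\ref{lem:flat}(d) is an analogue of the commuting squares of operator algebra \cite{Popa}, and the rotation behind proposition~\ref{prop:perp} is modelled on Bisch's biprojections \cite{Bisch}. The ring $R$ is obtained through the Galois connection between relations and operations \cite{Geiger}. The passage from an involution on a modular lattice to a form is due to Birkhoff and von Neumann \cite{BvN}. The twist $\xi$ generalises the distinction found in \cite{CES}.

\section{General theories}
\label{sec:general}

We no longer assume that $\T$ is finite. We study its infinitesimal processes
\[
\g_n:=\{X\mid e^{tX}\in\T(n,n)\text{ for all }t\in\R\}.
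\]
De la Torre et al.\ used Lie algebras of reversible interactions to derive quantum theory from local qubits \cite{TMSM}, and two-sided deformations of the identity are central in \cite{Nakahira}. In our setting the local system is unknown, but we can close up wires.

\begin{lemma}\
\label{lem:lie}
\begin{enumerate}[label=(\alph*)]
\item $\g_n$ is a Lie algebra which contains the scalars, is closed under $X\mapsto X^\dag$ and $X\mapsto\bar X$, and is normalised by $G_n$. Its antisymmetric part $\kk_n$ is the Lie algebra of $G_n$, and annihilates $u$.
\item $\g_{m+n}\subseteq\g_m\otimes\g_n$.
\item If $\sum_iX_i\otimes Y_i\in\g_2$, then $\sum_iX_iY_i\in\g_1$.
\item A symmetric element of $\g_n$ is zero if it annihilates $u$, and is scalar if it is central.
\end{enumerate}
\end{lemma}

These constraints leave only the Lie algebras of quantum theory:

\begin{proposition}
\label{prop:lie}
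There is an isometry $W\cong\Herm(H_1)\otimes\dots\otimes\Herm(H_s)\otimes W'$, with $H_j$ complex Hilbert spaces of dimension at least two, under which $\g_n$ is spanned by the scalars and the maps $\rho\mapsto A\rho+\rho A^*$ on the factors $\Herm(H_j^{\otimes n})$, for $A\in\mathfrak{sl}(H_j^{\otimes n})$.
\end{proposition}

\begin{proposition}
\label{prop:split}
This isometry identifies $\T$ with $\Quant_{\dim H_1}\otimes\dots\otimes\Quant_{\dim H_s}\otimes\T'$, for a finite, locally tomographic, reversible theory $\T'$ on $W'$.
\end{proposition}

Combining this with theorem~\ref{thm:finite} and proposition~\ref{prop:examples} completes the classification:

\begin{theorem}
\label{thm:main}
A theory is locally tomographic and reversible if and only if it is isomorphic to a finite tensor product of theories $\Lag_{q,k}$, $\Stab_{q,k}$ and $\Quant_h$.
\end{theorem}

\section{Applications}
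\label{sec:applications}

\subsection{Toy theories and their graphical languages}

Modulo positive scalars, $\Lag_{q,k}$ is the category of affine Lagrangian relations over $\F_q$ on multiples of $k$ wires. These relations are presented by $\mathsf{GSA}_{\F_q}$ \cite[section~4.4]{BCC}. Hence that completeness theorem applies to a class of theories defined without reference to symplectic geometry:

\begin{corollary}
Let $\T$ be finite, locally tomographic and reversible, with $\dim W$ odd. Then there are finite fields $\F_{q_1},\dots,\F_{q_r}$ such that the nonzero pure processes of $\T$, modulo scalars, are the $r$-tuples of nonempty affine Lagrangian relations over these fields. Two of them agree exactly when, for each $i$, their $i$-th components can be rewritten into each other in $\mathsf{GSA}_{\F_{q_i}}$.
\end{corollary}

A system of prime dimension has only one factor, so we can list the possibilities:

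\begin{corollary}
Up to isomorphism, the locally tomographic, reversible theories with $\dim W=4$ are Spekkens' toy model, qubit stabiliser theory and qubit quantum theory. Those with $\dim W=p^2$, for an odd prime $p$, are the stabiliser theory $\Lag_{p,1}$ and quantum theory.
\end{corollary}

This recovers the two theories of \cite{CES}, with no assumption about observables.

\subsection{Quantum mechanics}

A nontrivial finite factor disconnects $M_1$. Therefore continuity, imposed on a single system, selects the other branch:

\begin{corollary}
A locally tomographic, reversible theory in which $M_1$ is connected is a tensor product of complex quantum theories.
\end{corollary}

The processes of $\Lag_{q,k}$ are non-negative matrices, that is, completely positive maps between commutative algebras. This gives the embedding statement from the introduction:

\begin{corollary}
In any locally tomographic, reversible theory, $W$ is the self-adjoint part of a finite-dimensional $C^*$-algebra $A$, in such a way that all pure processes are completely positive maps between tensor powers of $A$.
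\end{corollary}

\subsection{The role of the hypotheses}

Neither axiom can be dropped. The maps $\rho\mapsto K\rho K^*$ with $K$ real form a reversible theory which is not locally tomographic. Affine Lagrangian relations over $\mathbb Z/9$ form a locally tomographic theory which is not reversible, since the plane has Lagrangian subgroups isomorphic to $\mathbb Z/9$ and to $(\mathbb Z/3)^2$.

The inner product and the dagger, on the other hand, need not be assumed:

\begin{proposition}
\label{prop:dagger}
Let $W\neq0$ be a finite-dimensional real vector space. Let $\T$ be a topologically closed prop of linear maps between its tensor powers, with scalars $\R_{\geq0}$ and with a symmetric cup and cap, whose states span $W$. Suppose that there are compact groups $G_n\subset\T(n,n)$ which contain the wire permutations and $G_m\otimes G_{n-m}$, are closed under transposition along the cup and cap, and act transitively on the rays of nonzero states. Then some inner product on $W$ makes $\T$ a locally tomographic, reversible theory.
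\end{proposition}

Finite dimension, compact closure and closure of pure processes under composition are used throughout. In particular, our results do not cover Lagrangian relations over infinite fields.

\appendix

\section{Proofs}
\label{app:proofs}

\subsection{Proofs of section~\ref{sec:theories}}

\begin{proof}[Proof of proposition~\ref{prop:examples}]
The claims for $\Quant_h$, where $J$ is transposition, are standard, and the axioms pass to tensor products factor by factor.

An entry of the product of the matrices of two affine relations counts intermediate points. All nonzero counts are equal, so the product is a multiple of the matrix of the composite relation. Hence $\Lag_{q,k}$ is a theory, with $J$ negating the last $k$ coordinates of $V$. It is reversible by Witt's theorem. For a nontrivial character $\chi$ of $(\F_q,+)$, put $e_x(y)=|V|^{-1/2}\chi(\omega(x,y))$. Then \eqref{eq:states}, with $\xi=1$, lists the normalised indicator functions of the cosets of $L$.

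For $\Stab_{q,k}$ put $e_x=q^{-k/2}\sigma_x$. Then \eqref{eq:states} says that the operators $\theta(x)\sigma_x$ form a stabiliser group. A nonzero composite of stabiliser maps is a stabiliser map. Its set of Pauli labels lies in the relational composite of the two $\F_q$-linear Lagrangians, and has the same size, so the two are equal. Hence $\Stab_{q,k}$ is a theory. Every $\F_q$-linear symplectic map is induced by a Clifford unitary, which belongs to the theory. Together with the Pauli operators, these act transitively on pure states.

In both cases each $x$ lies in a Lagrangian $L$, and the solutions $\theta$ span the functions on $L$. This gives local tomography.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:discard}]
A $G_n$-invariant vector has constant inner product with the spanning set $M_n$, so the invariant vectors form a space of dimension at most one. The average of $M_n$ is invariant, and it is nonzero because inner products of pure states are non-negative. So exactly one vector $u_n$ pairs to $1$ with all of $M_n$, and it is a positive multiple of this average. Testing against product states gives $u_n=u_1^{\otimes n}$. Since $J$ permutes $M_1$, it fixes $u_1$.
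\end{proof}

\subsection{Proofs of subsection~\ref{ssec:lattice}}

We use twice that a partial isometry $U$ satisfies $\tr U\leq\rk U$, with equality only if it is a projection. To see this, compute the trace in an orthonormal basis of its initial space.

\begin{proof}[Proof of lemma~\ref{lem:flat}]
(a) By \eqref{eq:norm}, $\ip{Pu}{Qu}=\|QP\|\leq\|P\|=d_P$, with equality exactly when $QP=P$.

(b) There are finitely many pure processes of each type up to scalars. This applies to the powers of $f^\dag f$, so $f^\dag f$ has only one nonzero eigenvalue. Thus $f$ is a positive multiple of a pure partial isometry $U$, and $Q=UU^\dag$ is a face. For pure $\psi$ in $Q$,
\[
\ip{Uu}{\psi}=\|U^\dag\psi\|=\|\psi\|=\ip{Qu}{\psi}.
\]
These $\psi$ span the range of $Q$, so $Uu=Qu$. Bending the discarded wires into inputs puts any mixed state into the form $fu$ with $f$ pure.

(c) By (b) there are finitely many mixed states, and hence mixed processes, of each type up to scalars. So the argument with powers applies again.

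(d) For such projections $E$ and $F$, the positive operator $EFE$ has eigenvalue $1$, so by (c) it is a projection $I$. Its fixed vectors are those fixed by both $E$ and $F$. Thus $(FE-I)^\dag(FE-I)=EFE-I=0$, and $FE=I=EF$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:lattice}]
On $2n$ wires the discarding vector is $uu^\dag$. Regard $E\in\E_n$ as a mixed state. Since $\ip{uu^\dag}{E}=d$, we have $E=d\rho_P$ for a unique face $P=P_E$. Taking norms gives $|E|=d^2/d_P$. Hence $E=(|E|/d)P[uu^\dag]$, which gives \eqref{eq:pairing} by lemma~\ref{lem:discard}. Since $\ip{E}{\Psi}=|E|/d$, it follows that $P$ fixes $\Psi$.

Conversely, let $P\in\Fc_\Psi$ and put $E=d\rho_P$. Then
\[
\ip{u}{Eu}=d=\|u\|^2
\qquad\text{and}\qquad
\tr E=d\ip{E}{\Psi}=d^2/d_P=\|E\|^2.
\]
Write $E=\lambda U$ with $\lambda>0$ and $U$ a partial isometry. The first equation gives $\lambda\geq1$. Therefore $\tr E\leq\lambda\rk U\leq\lambda^2\rk U=\|E\|^2$, and equality holds throughout. So $\lambda=1$ and $E$ is a projection, which fixes $u$ by the first equation.

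For $E,F\in\E_n$, the faces $P_E$ and $P_F$ commute, and
\[
|E\wedge F|=\ip{E}{F}=\frac{|E|\,|F|}{d^2}\,d_{P_EP_F}.
\]
This equals $|E|$ exactly when $d_{P_EP_F}=d_{P_F}$. So $E\leq F$ if and only if $P_F\leq P_E$. Consequently $P_EP_F=P_{E\vee F}$, and the display becomes $|E\wedge F|=|E||F|/|E\vee F|$. Thus $\log|E|$ is a strictly increasing valuation, and a lattice with such a valuation is modular.
\end{proof}

\subsection{Proofs of subsection~\ref{ssec:balance}}

\begin{proof}[Proof of proposition~\ref{prop:perp}]
For $P\in\Fc_\Psi$ define $\rot P$ by
\[
\ip{xy^\dag}{(\rot P)[zw^\dag]}=\ip{xz^\dag}{P[yw^\dag]}.
\]
When $P$ is bent into a state with four legs of $n$ wires each, this exchanges two of the legs. So $\rot P$ is pure, and $\rot$ is an involution which preserves inner products. Summing over a basis gives
\[
\tr(\rot P)=\ip{1}{P[1]}=d^2,\qquad
\ip{\Psi}{(\rot P)[\Psi]}=\frac{\tr P}{d^2}=\frac{d_P^2}{d^2},\qquad
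\|\rot P\|^2=d_P^2.
\]
Write $\rot P=\lambda U$, with $\lambda>0$ and $U$ a partial isometry of rank $r$. The second equation gives $\lambda\geq d_P^2/d^2$. The other two give $d^2\leq\lambda r=d_P^2/\lambda$. So both inequalities are equalities, and $U$ is a projection fixing $\Psi$. Define
\[
P^\perp:=U=\frac{d^2}{d_P^2}\rot P\ \in\Fc_\Psi,
\qquad\text{so that}\qquad d_{P^\perp}=\sqrt r=\frac{d^2}{d_P}.
\]
This is an involution. If $P\leq Q$, then $\ip{P^\perp}{Q^\perp}=d^4/d_Q^2=\rk Q^\perp$, so $Q^\perp\leq P^\perp$.

Define $E^\perp$ by $P_{E^\perp}=P_E^\perp$. Then $|E||E^\perp|=d^2$. The number $\ip{\psi\psi^\dag}{P[\psi\psi^\dag]}$ is unchanged by $\rot$, so $\|P^\perp[\psi\psi^\dag]\|=(d/d_P)\|P[\psi\psi^\dag]\|$. With \eqref{eq:kappa} and $d_{P_E}=|E^\perp|$, this is the second equation of \eqref{eq:perp}. Every step of the construction commutes with tensor products and with conjugation by $G_n$. Finally, $\kappa_\psi(E^\perp)=d$ if and only if $E^\perp\psi=\psi$.
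\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:steps}]
For $E\in\E_n$, the mixed state $E\psi$ pairs to $1$ with $u$. So $E\psi=\rho_{Q(E)}$ for a face $Q(E)$, and $d_{Q(E)}=d/\kappa_\psi(E)$. If $E\leq F$, then $\ip{E\psi}{F\psi}=1/d_{Q(E)}$, so $Q(F)\leq Q(E)$ by lemma~\ref{lem:flat}(a). Taking $F=1$ shows that $Q(E)\in\Fc_\psi$. Let $\ell$ be the greatest number of steps in a chain of $\Fc_\psi$. Then $\kappa_\psi$ increases at most $\ell$ times along any chain of $\E_n$.

The lattice $\Fc_{\psi\otimes\psi}$ has a chain with $2\ell$ steps, obtained by enlarging the first factor and then the second. By reversibility it is isomorphic to $\Fc_\Psi$, so $\E_n$ has such a chain too. In a finite modular lattice all maximal chains have the same length. Hence each maximal chain of $\E_n$ has at least $2\ell$ steps.

Choose one through the given pair. At each of its steps $E<F$, equation~\eqref{eq:perp} gives
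\[
\frac{\kappa_\psi(F)}{\kappa_\psi(E)}\cdot\frac{\kappa_\psi(E^\perp)}{\kappa_\psi(F^\perp)}=\frac{|F|}{|E|}>1.
\]
Both factors are at least $1$, and each exceeds $1$ at no more than $\ell$ steps. Since there are at least $2\ell$ steps, exactly one factor exceeds $1$ at each of them.
\end{proof}

\begin{lemma}
\label{lem:trace}
Let $E$ be known in $\psi$, and write $E\psi=\rho_Q$, so that $d_Q=d/|E|$. Then $E\leq E^\perp$ and $E^\perp Q=Q$. For every unit pure $\varphi$ in $Q$, we have $E\varphi=\rho_Q$ and $E$ is known in $\varphi$. Moreover
\[
\tr(FQ)=|F|/|E|\qquad\text{for all }F\leq E^\perp.
\]
\end{lemma}

\begin{proof}
Since $E^\perp\psi=\psi$, we have $|E\wedge E^\perp|\geq\kappa_\psi(E\wedge E^\perp)=\kappa_\psi(E)=|E|$, so $E\leq E^\perp$.

For $\varphi$ as stated, $\ip{E\varphi}{\rho_Q}=\ip{\varphi}{\rho_Q}=1/d_Q=\|\rho_Q\|^2$, while $\|E\varphi\|^2\leq|E|/d=\|\rho_Q\|^2$. So $E\varphi=\rho_Q$, and $E$ is known in $\varphi$. Therefore $E^\perp$ fixes all such $\varphi$, and $E^\perp Q=Q$.

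Thus $\ip{E^\perp}{Q}=d_Q^2$. As $|E^\perp|/d=d_Q$, equation~\eqref{eq:pairing} gives $\|P_{E^\perp}[Q]\|=d_Q=\|Q\|$. So $P_{E^\perp}[Q]=Q$. If $F\leq E^\perp$, then $P_F\geq P_{E^\perp}$ also fixes $Q$, and \eqref{eq:pairing} gives $\tr(FQ)=|F|d_Q/d$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:balance}]
(a) The element $\Delta$ is known in every state. Let $L$ be maximal among the coarse-grainings which are known in some unit pure state, say $\psi$. Write $L\psi=\rho_Q$. By lemma~\ref{lem:trace}, $L\leq L^\perp$. If $L\neq L^\perp$, choose $F\leq L^\perp$ covering $L$. Then $\tr((F-L)Q)>0$. Pure states span the range of $Q$, so some unit pure $\varphi$ in $Q$ has $F\varphi\neq L\varphi$. Hence $\kappa_\varphi(F)>\kappa_\varphi(L)=|L|$, and $F$ is known in $\varphi$ by lemma~\ref{lem:steps}. This contradicts maximality.

So $L=L^\perp$, $|L|=d$ and $L\psi=\psi$. If $E$ fixes $\psi$, then $|E\wedge L|\geq\kappa_\psi(E\wedge L)=d$, so $L\leq E$. Thus $L=L_\psi$. A coarse-graining $E$ is known in $\psi$ exactly when $L\leq E^\perp$, that is, when $E\leq L$. In general $\kappa_\psi(E)=\kappa_\psi(E\wedge L)=|E\wedge L|$. By reversibility these statements hold for every unit pure state.

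(b) If $L$ fixes $\varphi\in M_n$, then $L_\varphi\leq L$ and the ranks agree, so $L_\varphi=L$.

\emph{Orthogonality.} Let $\psi,\varphi\in M_n$ be fixed by $L$. By \eqref{eq:kappa}, $P_L$ fixes $\psi\psi^\dag$ and $\varphi\varphi^\dag$. The face $h\mapsto\psi\psi^\dag h$ also fixes $\psi\psi^\dag$, so it commutes with $P_L$. Applying it to $\varphi\varphi^\dag$ shows that $P_L$ fixes $\ip{\psi}{\varphi}\psi\varphi^\dag$. If $\ip{\psi}{\varphi}\neq0$, then \eqref{eq:pairing} gives $\ip{\psi}{\varphi}=\ip{L}{\psi\varphi^\dag}=1$, so $\psi=\varphi$.

\emph{Spanning.} We show that $L\varphi$ lies in the span of these states for all $\varphi\in M_n$, by downward induction on $\|L\varphi\|$. Put $E=L\wedge L_\varphi$, which is known in $\varphi$, and write $L\varphi=E\varphi=\rho_Q$. If $E=L$, then $L\varphi=\varphi$ and we are done. Otherwise $E<L\leq E^\perp$. Every unit pure $\chi$ in $Q$ has $E\chi=\rho_Q$, so either $L\chi=\rho_Q$ or $\|L\chi\|>\|\rho_Q\|$. The second case occurs, because $\tr((L-E)Q)>0$.

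As $u$ is a positive multiple of the sum of $M_n$, the state $\rho_Q$ is a convex combination of all the unit pure states in $Q$, with strictly positive coefficients. Applying $L$ gives $\rho_Q=t\rho_Q+v$, where $t<1$ and $v$ is a combination of vectors $L\chi$ of larger norm. The induction hypothesis applies to those.
\end{proof}

\subsection{Proofs of subsection~\ref{ssec:phase}}

\begin{proof}[Proof of proposition~\ref{prop:group}]
Let $K=L_\Psi\in\E_{2n}$. Its range has an orthonormal basis of $d^2$ pure states $h$. The coarse-graining $1\otimes\Delta$ acts by $h\mapsto h\Delta$. It sends $\Psi$ to $uu^\dag/d^2$, so $\kappa_\Psi(1\otimes\Delta)=1$, and its meet with $K$ is the least element of $\E_{2n}$. Hence $h\Delta$ is a multiple of $uu^\dag$ for each basis state $h$, that is, $hu$ is a multiple of $u$. By lemma~\ref{lem:flat}, $h$ is then surjective and $dh\in G_n$. Let $N_n$ be the set of these $d^2$ orthogonal maps.

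For $g\in G_n$, the support of $g/d$ is $(g\otimes1)K(g\otimes1)^\dag$. So $g\in N_n$ if and only if $g\otimes1$ commutes with $K$, and $N_n$ is a group. By orthogonality, its elements other than $1$ have trace zero. Since $|N_n|=\dim W_n$, the space $W_n$ is the regular representation of $N_n$. The tensor product of the supports of two cups fixes their tensor product and has the rank of a support. Therefore $N_{m+n}=N_m\times N_n$.

Let $E\in\E_n$. Regarded as a state, $E=(E\otimes1)[1]$ is fixed by $K$, since $E\otimes1$ commutes with $K$. So $E=\sum_{g\in N_n}p_gg$. We have $p_g\geq0$ by \eqref{eq:pairing}, and $\sum p_g=1$ because $Eu=u$. The elements of $N_n$ are linearly independent, so $p$ is an idempotent probability measure. Such a measure is uniform on a subgroup. Thus $E$ is the average over a subgroup of $N_n$, of index $|E|$.

In particular, $K$ is the average over a subgroup of $N_n\times N_n$ of order $d^2$ which fixes $\Psi$. An element $g\otimes g'$ fixes $\Psi$ only if $g'=\bar g$, so this subgroup is $\{g\otimes\bar g\mid g\in N_n\}$. It is normalised by $N_n\otimes1$, which commutes with $K$. Hence $N_n$ is abelian.

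Let $\Lambda$ be the character group of $N_1$, and let $e_x$ be a unit eigenvector for $x\in\Lambda$, with $e_0=u/\|u\|$. The average over a subgroup projects onto the $e_x$ with $x$ in its annihilator. Meets are clearly intersections. A join contains the sum, and has the same order by proposition~\ref{prop:lattice}. This proves (a).

The group $N_n$ commutes with $L$, so it permutes the $d$ unit pure states with support $L$. Their sum is $u$, and the sum over any orbit is invariant, hence a multiple of $u$. So the action is transitive. If $\psi$ is one of these states, then
\[
L=\frac1d\sum_{g\in N_n}g\psi\psi^\dag g^\dag=d\sum_x|\ip{e_x}{\psi}|^2\,e_xe_x^*.
\]
So $\psi$ has the stated form, and $\theta(0)=\ip{u}{\psi}=1$. Acting by $N_n$ multiplies $\theta$ by an arbitrary character of $L$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:field}]
\emph{The ring.} The subgroups in $\E=\bigcup_n\E_n$ are closed under intersections, sums, products and permutations of coordinates. They are also closed under coordinate projections: add $0\oplus\Lambda$, and then plug $u$ and $u^\dag$ into the last wire. By the previous proof, the support of the cup on one wire is the graph of an automorphism $\tau$ of $\Lambda$. Composing this relation with its converse gives the diagonal of $\Lambda^2$, which is thus in $\E$. So is the graph of addition, being $\{(x,0,x)\}+\{(0,y,y)\}$.

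Let $R$ be the ring of additive endomorphisms of $\Lambda$ which, acting coordinatewise, preserve every member of $\E$. We claim that every $R$-submodule of $\Lambda^n$ is in $\E$. Regard the elements of $\Lambda^{|\Lambda|}$ as functions $\Lambda\to\Lambda$, and let $S_0$ be the least member of $\E$ containing the identity function. If $(x_1,\dots,x_n)\in S\in\E$, then the functions $r$ with $(r(x_1),\dots,r(x_n))\in S$ form a member of $\E$ containing the identity. So every $r\in S_0$ preserves every $S\in\E$, including the graph of addition. Hence $S_0\subseteq R$, and $S_0=R$ because $S_0$ is a submodule containing $1$. Projecting and repeating coordinates of $S_0$ gives every cyclic submodule, and taking sums gives every submodule.

Call $S$ \emph{isotropic} when $S\subseteq S^\perp$. By local tomography, every $x\in\Lambda^n$ lies in some support $L=L^\perp$. Therefore:
\begin{equation}
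\label{eq:cyclic}
\text{every cyclic submodule is known in some pure state, and is isotropic.}
\end{equation}

\emph{Semisimplicity.} For a nonzero pure $f:W_n\to W_n$, put $\Gamma_f=\{(y,x)\mid\ip{e_x}{fe_y}\neq0\}$. Up to applying $\tau$ to the inputs, this is the support of $f/\|f\|$ regarded as a state. So it is a submodule of order $d^2$, and all nonzero entries of $f$ have modulus $\|f\|/d$. For $g\in G_n$, the submodule $\Gamma_g$ projects onto both copies of $\Lambda^n$, so it is the graph of an $R$-linear automorphism. By reversibility, all supports on a given number of wires are therefore isomorphic as $R$-modules. In particular $\Gamma_f\cong\Gamma_1\cong\Lambda$ for every nonzero pure $f:W\to W$.

Suppose that the radical of the module $\Lambda$ contains a simple submodule $S$. The involution $\perp$ exchanges maximal and simple submodules, so $S^\perp$ contains the socle $\soc\Lambda$. By \eqref{eq:cyclic}, $S$ is known in some $\psi$. Let $Q$ be the face given by lemma~\ref{lem:trace}. The vector $Qe_0$ is a multiple of the restriction of $\psi$ to $S$, so $0\oplus S\subseteq\Gamma_Q$. The diagonal entries of $Q$ vanish outside $S^\perp$, each is $0$ or $d_Q/d=1/|S|$, and their sum is $d_Q^2=|S^\perp|/|S|$. So $\Gamma_Q$ contains $(x,x)$ for all $x\in S^\perp$. It follows that $|\soc\Gamma_Q|\geq|S|\,|\soc\Lambda|$, contradicting $\Gamma_Q\cong\Lambda$.

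Hence $\Lambda$ is a faithful semisimple module. By Wedderburn's theorems, $R$ is a product of matrix rings $R_i$ over finite fields $\F_{q_i}$. Write $\Lambda=\bigoplus_i\Lambda_i$ accordingly.

\emph{Commutativity.} Let $S$ and $S'$ be simple submodules of $\Lambda^n$. If they belong to different factors, or to a factor whose matrices have size at least two, then $S+S'$ is cyclic. By \eqref{eq:cyclic}, $S'\subseteq S^\perp$ in these cases. But $S^\perp\neq\Lambda^n$, so $S^\perp$ does not contain every simple submodule. Therefore each $R_i$ is the field $\F_{q_i}$, each $\Lambda_i$ has dimension at least two, and different components are orthogonal.

\emph{The form.} It follows that $\perp$ induces an order-reversing involution on the subspaces of each $\Lambda_i^n$. In dimension at least three, any such involution is the orthogonal complement for a nondegenerate reflexive sesquilinear form, unique up to a scalar \cite{BvN}, \cite[chapter~7]{Taylor}. This applies for $n\geq2$. By \eqref{eq:cyclic} every vector is isotropic, which forces the form to be bilinear and alternating.

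Since $\perp$ is compatible with tensor products, distinct wires are orthogonal, and the forms for different $n$ can be scaled so as to restrict to one another. A transposition of two wires preserves $\perp$, so it multiplies the form by a scalar. For $n\geq3$ this scalar is $1$, as a third wire is fixed. So the form is the sum over the wires of one symplectic form on $\Lambda_i$, and we choose a Darboux basis for it.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:phases}]
If $x,y\in\Lambda^n$ and $\omega(x,y)=0$, then some Lagrangian submodule $L$ contains both. Take a unit pure state with support $L$ and phase function $\theta$, and put
\[
\beta(x,y)=\theta(x)\theta(y)/\theta(x+y).
\]
By proposition~\ref{prop:group}(b), this does not depend on the state chosen for $L$. Nor does it depend on $L$. Indeed, let $\psi'$ have support $L'$ and phases $\theta'$. Then $L\psi'=\sum_ip_i\psi_i$ over the basis states $\psi_i$ of $L$, with $p_i=\ip{\psi_i}{\psi'}\geq0$ and $\sum_ip_i=1$. So $\theta'=\sum_ip_i\theta_i$ on $L\cap L'$. All these functions are unimodular, hence $\theta'=\theta_i$ there whenever $p_i>0$.

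Thus the unit pure states with support $L$ are given by the solutions of $\theta(x)\theta(y)=\beta(x,y)\theta(x+y)$. The function $\beta$ is symmetric, satisfies $\beta(x,0)=1$, and obeys the cocycle identity on pairwise orthogonal triples. It is also invariant under permutations of wires, and multiplicative under concatenation of orthogonal pairs.

\emph{Extension to all pairs.} Let $A$ be the free abelian group on $\Lambda\times\Lambda$. Extend $\omega$ to a surjection $A\to R$, with kernel $A_0$. An element of $A_0$ with non-negative coefficients is an orthogonal pair in some $\Lambda^n$, up to the order of the wires. These elements form a monoid on which $\beta$ is multiplicative, and they generate $A_0$ because $R$ is finite. So $\beta$ extends to a character of $A_0$, and then to one of $A$, as $U(1)$ is divisible. We obtain $b:\Lambda\times\Lambda\to U(1)$ with
\[
\beta(x,y)=\prod_jb(x_j,y_j)\qquad\text{whenever }\omega(x,y)=0.
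\]
In particular $b(x,0)=b(0,x)=1$.

The function $b(x,y)/b(y,x)$ defines a character of $A$ which is trivial on $A_0$, by the symmetry of $\beta$. So it equals $\xi(\omega(x,y))$ for a character $\xi$ of $(R,+)$. Similarly,
\[
\delta(x,y,z)=\frac{b(x,y)\,b(x+y,z)}{b(y,z)\,b(x,y+z)}
\]
defines a character of the free abelian group on $\Lambda^3$. By the cocycle identity for $\beta$, it factors through the homomorphism to $R^3$ given by $(\omega(x,y),\omega(y,z),\omega(x,z))$. The group $R^3$ is generated by the images of triples with a zero entry, and $\delta=1$ on those. Hence $b$ is a $2$-cocycle on $\Lambda$.

\emph{Normalisation.} Multiplying $b$ by $\eta\circ\omega$, for a character $\eta$ of $(R,+)$, leaves $\beta$ unchanged and replaces $\xi$ by $\xi\eta^2$. So we may take $\xi$ to be trivial on the factors of odd order. Now $b/(\xi\circ a)$ is a symmetric $2$-cocycle with values in $U(1)$. It is a coboundary, since abelian extensions by a divisible group split. Multiplying the vectors $e_x$ by phases changes $b$ by an arbitrary normalised coboundary, so we can arrange that $b=\xi\circ a$.
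\end{proof}

\subsection{Proofs of section~\ref{sec:general}}

\begin{proof}[Proof of lemma~\ref{lem:lie}]
If $f(t)$ is a differentiable curve of pure processes with $f(0)=1$, then $f(t/r)^r\to e^{tf'(0)}$ as $r\to\infty$. So $f'(0)\in\g_n$.

(a) This observation shows that $\g_n$ is a vector space. It is stable under conjugation by $e^{tX}$ for $X\in\g_n$, hence under brackets. The remaining claims follow from the closure properties of $\T$ and the invariance of $u$.

(b) Let $X\in\g_{m+n}$ and $h\in\T(n,n)$. Write $\tr_2$ for the trace over the last $n$ wires. The curve $f(t)=\tr_2(e^{tX}(1\otimes h))$ is pure, with $f(0)=(\tr h)1$ and $f'(0)=\tr_2(X(1\otimes h))$. If $\tr h>0$, then $f'(0)\in\g_m$. If $\tr h=0$, then both $f'(0)$ and $-f'(0)$ are limits of pure processes, so $f'(0)=0$ by \eqref{eq:norm}. The pure $h$ span all operators on $W_n$, so $X\in\g_m\otimes\operatorname{End}(W_n)$. The same holds with the factors exchanged.

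(c) Compose $e^{tX}$, for $X=\sum_iX_i\otimes Y_i$, with the swap, and trace out the second wire. This is a pure curve through $1$ with derivative $\sum_iX_iY_i$.

(d) Let $X$ be symmetric. If $Xu=0$, then $\|e^{tX}\|$ is constant by \eqref{eq:norm}, so $X=0$. If $X$ is central, then $X\otimes1$ is central in $\g_{2n}$ by (b). The function $\Phi\mapsto\ip{\Phi}{(X\otimes1)\Phi}$ on $M_{2n}$ is then invariant under the identity component of $G_{2n}$. By reversibility it takes finitely many values. On the curve $e^{tX}/\|e^{tX}\|$ its value is $\tr(Xe^{2tX})/\tr(e^{2tX})$, which is strictly increasing unless $X$ is scalar.
\end{proof}

For a space $\mathfrak m$ of traceless operators on one wire, write $\mathfrak m^{(n)}$ for the sum of its copies on each of $n$ wires.

\begin{lemma}
\label{lem:local}
Let $\mathfrak m\subseteq\kk_1$ be a subspace closed under $X\mapsto\bar X$. If $G_n$ normalises $\mathfrak m^{(n)}$ for some even $n\geq2$, then $\mathfrak m=0$.
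\end{lemma}

\begin{proof}
Put $C=\sum_iX_i^\dag X_i$, for an orthonormal basis $(X_i)$ of $\mathfrak m$. This does not depend on the basis, so $\bar C=C$. Also $Cu=0$. The sum $C_n$ of the copies of $C$ on $n$ wires is a multiple of the same expression for $\mathfrak m^{(n)}$, so it commutes with $G_n$.

We have $(C\otimes1)c=(1\otimes C)c$. So $c^{\otimes n/2}$ has components only in eigenspaces of $C_n$ whose eigenvalue is twice a sum of eigenvalues of $C$. By reversibility the same holds for every pure state, and by local tomography for every vector. If $C\neq0$, its least positive eigenvalue is an eigenvalue of $C_n$ which is not of this form. Hence $C=0$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:lie}]
\emph{The centre.} Each $\g_n$ is closed under $\dag$, hence reductive. By lemma~\ref{lem:lie}(d) its centre is $\R\oplus\mathfrak z_n$ with $\mathfrak z_n\subseteq\kk_n$. An element of $\mathfrak z_2$ lies in $\g_1\otimes\g_1$ and commutes with both copies of $\g_1$, so it lies in $(\R\oplus\mathfrak z_1)^{\otimes2}$. Being antisymmetric, it lies in $\mathfrak z_1^{(2)}$. Conversely, $\mathfrak z_1^{(2)}$ is central by lemma~\ref{lem:lie}(b). So $G_2$ normalises $\mathfrak z_1^{(2)}=\mathfrak z_2$, and $\mathfrak z_1=0$ by lemma~\ref{lem:local}.

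\emph{Interactions.} Complexify, and write $\g_1^\C=\s_0\oplus\s_1\oplus\dots\oplus\s_p$ with $\s_0=\C$ and the other ideals simple. Each of them is closed under the Hermitian adjoint. The spaces $\s_{i_1}\otimes\dots\otimes\s_{i_n}$ are pairwise non-isomorphic irreducible modules for the $n$ copies of $\g_1^\C$. So $\g_n^\C$ is a sum of some of these spaces, which we call its \emph{blocks}. By lemma~\ref{lem:lie}(b), deleting wires from a block gives a block.

For $j\geq1$, call $\s_j$ \emph{interacting} if $\s_i\otimes\s_j$ is a block for some $i\geq1$. In that case the identity
\[
[X\otimes Y,X'\otimes Y]=[X,X']\otimes Y^2
\]
shows that $Y^2\in\g_1^\C$ for all $Y\in\s_j$. As $Y^2$ commutes with the other ideals, it lies in $\C\oplus\s_j$. So $\C\oplus\s_j$ is closed under commutators and anticommutators. It is thus an associative $*$-algebra with centre $\C$, that is, a matrix algebra $\operatorname{End}(H_j)$.

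These algebras commute with one another. For distinct interacting ideals, the span of $\s_i\s_j$ is therefore isomorphic to $\s_i\otimes\s_j$, a module which does not occur in $\g_1^\C$. By lemma~\ref{lem:lie}(c), $\s_i\otimes\s_j$ is not a block. Consequently, in a block with at least two non-scalar entries, all such entries equal one interacting $\s_j$. All spaces of this kind are blocks, as one sees by repeatedly bracketing with a copy of $\s_j\otimes\s_j$ which overlaps in one wire. Writing $\mathfrak n$ for the sum of the non-interacting simple ideals,
\[
\g_n^\C=\C\ \oplus\bigoplus_{\s_j\text{ interacting}}\mathfrak{sl}(H_j^{\otimes n})\ \oplus\ \mathfrak n^{(n)}.
\]

\emph{Every ideal interacts.} For large even $n$, the ideal $\mathfrak n^{(n)}$ is the sum of the simple ideals of dimension at most $\dim\g_1$, so $G_n$ normalises it. Moreover $\mathfrak n$ is stable under complex conjugation, under $\dag$ and under $X\mapsto\bar X$, because these preserve $\g_2^\C$. By lemma~\ref{lem:local}, $\mathfrak n\cap\kk_1=0$. So the real form $\mathfrak n\cap\g_1$ consists of symmetric operators, and is abelian. Hence $\mathfrak n=0$.

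\emph{Real structure.} Complex conjugation permutes the simple ideals. If it fixed $\s_j$, then the non-abelian, $\dag$-closed algebra $\s_j\cap\g_1$ would contain an antisymmetric $X\neq0$. Then $X\otimes X\in\g_2$ would be symmetric and would annihilate $u$, contrary to lemma~\ref{lem:lie}(d). So the ideals come in conjugate pairs. Renumber them so that $\s_1,\dots,\s_s$ represent the pairs.

The real points of the algebra generated by $\operatorname{End}(H_j)$ and its conjugate form the full algebra of real operators on $\Herm(H_j)$. Here $A$ acts by left multiplication and its conjugate acts by right multiplication with $A^*$. We thus have $s$ commuting, $\dag$-closed, full real matrix algebras acting unitally on $W$. This gives the isometric factorisation. Taking real points in the formula for $\g_n^\C$ gives the description of $\g_n$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:split}]
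Let $\mathsf Q$ be the tensor product of the theories $\Quant_{\dim H_j}$. By proposition~\ref{prop:lie}, the closure, among all linear maps, of the group generated by $\exp\g_n$ is
\[
\{f\otimes1\mid f\in\mathsf Q(n,n)\}\subseteq\T(n,n).
\]
This set is normalised by $G_n$. Its nonzero elements of least rank are the maps $\varphi\varphi'^\dag\otimes1$, for pure states $\varphi,\varphi'$ of $\mathsf Q$. So $G_n$ permutes their ranges $\varphi\otimes W'_n$. Applying a suitable one of these maps to a pure state gives a nonzero pure state in such a range. By reversibility, every pure state of $\T$ has the form $\varphi\otimes\psi$. The factor $\varphi$ can then be replaced by any other pure state of $\mathsf Q$.

In particular the cup factors, so that $J=J_{\mathsf Q}\otimes J'$ with both factors orthogonal. As $J$ is symmetric, the factors are both symmetric or both antisymmetric. The first comes from a pure state of $\mathsf Q$, which has nonzero pairing with the symmetric discarding vector. So both are symmetric, and they define cups.

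Bending wires with these cups, every pure process of $\T$ is $f\otimes f'$ with $f\neq0$ in $\mathsf Q$, and $f$ can be replaced by any other process of $\mathsf Q$ of the same type. The maps $f'$ which occur therefore form a theory $\T'$, with $\T=\mathsf Q\otimes\T'$. Its states span $W'$. If $g\otimes g'\in G_n$ carries $\varphi\otimes\psi$ to $\varphi\otimes\psi'$, with $\psi$ and $\psi'$ of norm one, we can scale $g$ and $g'$ to be orthogonal, and then $g'\psi=\psi'$. So $\T'$ is reversible. Finally, $1\otimes X$ lies in $\g_n$ only for scalar $X$. The compact groups of $\T'$ thus have zero Lie algebra and are finite. By transitivity, $\T'$ is finite.
\end{proof}

\subsection{Proofs of section~\ref{sec:applications}}

\begin{proof}[Proof of proposition~\ref{prop:dagger}]
Effects are transposes of states, so they span $W^*$ and their rays form one $G_1$-orbit. Averaging $e\otimes e$ over $G_1$, for a nonzero effect $e$, gives a provisional inner product on $W$. Write $\mathsf t$ for its adjoint. For a nonzero state $\psi$, let $D_n$ be the average of $g\psi\psi^{\mathsf t}g^{\mathsf t}$ over $G_n$, scaled to have trace one. It is positive definite, invariant under wire permutations, and independent of $\psi$. Its trace over the last wire is a $G_{n-1}$-invariant average of operators $\varphi\varphi^{\mathsf t}$ with $\varphi$ a state, so it equals $D_{n-1}$.

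By the quantum de Finetti theorem \cite{HM}, any such consistent, permutation-invariant sequence has the form $D_n=\int X^{\otimes n}\,d\nu(X)$, for a probability measure $\nu$ on the density matrices of $W\otimes\C$. For $g\in G_n$ and all $r$,
\[
\int\big(gX^{\otimes n}g^{\mathsf t}-X^{\otimes n}\big)\otimes X^{\otimes r}\,d\nu(X)=0.
\]
Polynomials in $X$ are dense among continuous functions, so $gX^{\otimes n}g^{\mathsf t}=X^{\otimes n}$ on the support of $\nu$. Some $X$ in this support is invertible. Otherwise $D_{\dim W}$ would annihilate the totally antisymmetric tensor. Then $X^{-1}$ defines a Hermitian inner product whose $n$-th tensor power is $G_n$-invariant for all $n$.

The set of inner products with this property is closed under complex conjugation. It is closed under duality along the cap, because $G_n$ is closed under transposition. It is also closed under geometric means of positive matrices, since these commute with congruences and with tensor powers. Taking the mean with the conjugate, and then with the dual, gives a real, self-dual member of the set. For this inner product every $G_n$ is orthogonal, the cup has the form required in definition~\ref{def:theory}, and its adjoint is the cap.

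Every state on $2n$ wires is a multiple of $gc^{\otimes n}$ with $g\in G_{2n}$, so its adjoint, a multiple of $(c^\dag)^{\otimes n}g^{-1}$, belongs to $\T$. For any state $\psi$, plugging $\psi$ into half of $(\psi\otimes\psi)^\dag$ then shows that $\psi^\dag$ belongs to $\T$. Bending wires, $\T$ is closed under adjoints.
\end{proof}

\end{document}
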